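\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\lt}{\langle}
\newcommand{\rt}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[A short proof of the incompressible limit]
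{A short proof of the incompressible limit for the Ericksen--Leslie
parabolic-hyperbolic liquid crystal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the inertia of the director is retained, the Ericksen--Leslie equations
couple the compressible Navier--Stokes system to a damped wave map. Guo, Jiang,
Li, Luo and Tang proved that small solutions in $H^s(\R^n)$, $n=2,3$, are global
with bounds independent of the Mach number. For well-prepared data they also
proved convergence to the incompressible model, with a rate. We give a short,
self-contained proof of these three theorems.

We first collect all friction terms into one matrix, which is positive definite
for every value of the director, of unit length or not. The model becomes a
symmetric system whose frequency truncations are globally solvable. One linear
energy inequality, applied to the solution, to its time derivative and to a
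difference of solutions, then yields the uniform bounds, the limit and the rate.
\end{abstract}

\keywords{Ericksen--Leslie model with inertia; incompressible limit; uniform
estimate; symmetric system; convergence rate}
\subjclass[2020]{76A15, 35A01, 35B40}
\maketitle

\section{Introduction}

\subsection{The compressible parabolic-hyperbolic Ericksen--Leslie model}

A nematic liquid crystal is a fluid whose elongated molecules share a local
orientation. In the continuum theory of Ericksen \cite{Eri} and Leslie
\cite{Les}, its state on $\R^+\times\R^n$, $n=2,3$, is described by a density
$\rho>0$, a velocity $u\in\R^n$ and a director $d\in\mathbb S^{n-1}$. We use the
form of the equations given in \cite{JLT,GJLLT}:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho\dot u+\na p(\rho)=\dv(\Sigma_1+\Sigma_2+\Sigma_3),\\
&\rho\ddot d=\ka\Delta d+\Gamma d+\la_1(\dot d+Bd)+\la_2Ad .
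\end{aligned}\right.
\end{equation}
A dot stands for $\p_t+u\cdot\na$, and $p(\rho)=\tilde a\rho^\gamma$ with
$\tilde a>0$, $\gamma>1$. Our conventions are $(\na u)_{ij}=\p_iu_j$ and
$(\dv\Sigma)_j=\p_i\Sigma_{ij}$, with summation over repeated indices. The
matrices $A$ and $B$ are the symmetric and skew-symmetric parts of $\na u$. The
stresses and the Lagrange multiplier are
\begin{gather*}
\Sigma_1=\mu_4A+\xi(\dv u)I,\qquad
\Sigma_2=\tfrac\ka2|\na d|^2I-\ka\na d\odot\na d,\qquad
\Sigma_3=\sigma(\na u,d,\dot d),\\
\Gamma=-\rho|\dot d|^2+\ka|\na d|^2-\la_2\,d\cdot Ad,
\end{gather*}
where $(\na d\odot\na d)_{ij}=\p_id\cdot\p_jd$ and
\begin{align*}
\sigma(\na u,d,v)={}&\mu_1(d\cdot Ad)\,d\otimes d+\mu_2\,d\otimes(v+Bd)
+\mu_3\,(v+Bd)\otimes d\\
&+\mu_5\,d\otimes Ad+\mu_6\,Ad\otimes d .
\end{align*}
Throughout the paper the coefficients satisfy
\begin{gather}
\la_1=\mu_2-\mu_3,\qquad \la_2=\mu_5-\mu_6,\qquad \mu_2+\mu_3=\mu_6-\mu_5,
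\label{Parodi}\\
\ka>0,\quad \mu_1\ge0,\quad \mu_4>0,\quad \tfrac12\mu_4+\xi\ge0,\quad \la_1<0,
\quad \mu_5+\mu_6+\tfrac{\la_2^2}{\la_1}\ge0 .\label{Coef}
\end{gather}

\subsection{Low Mach number scaling}

In dimensionless variables, take the Reynolds number, the Ericksen number and
the inertial constant equal to one, as in \cite{GJLLT}. The Mach number
$\eps\in(0,1]$ then appears only in front of the pressure. With
$\rho^\eps=1+\eps\phi^\eps$, the Cauchy problem is
\begin{equation}\label{csys}
\left\{
\begin{aligned}
&\p_t\rho^\eps+\dv(\rho^\eps u^\eps)=0,\\
&\rho^\eps\dot u^\eps+\tfrac1{\eps^2}\na p(\rho^\eps)
 =\dv(\Sigma_1^\eps+\Sigma_2^\eps+\Sigma_3^\eps),\\
&\rho^\eps\ddot d^\eps=\ka\Delta d^\eps+\Gamma^\eps d^\eps
 +\la_1(\dot d^\eps+B^\eps d^\eps)+\la_2A^\eps d^\eps,\qquad |d^\eps|=1,\\
&(\phi^\eps,u^\eps,d^\eps,\dot d^\eps)|_{t=0}
 =(\phi_0^\eps,u_0^\eps,d_0^\eps,\tilde d_0^\eps).
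\end{aligned}\right.
\end{equation}
Its formal limit as $\eps\to0$, in which $\Gamma$ is computed with $\rho=1$, is
\begin{equation}\label{isys}
\left\{
\begin{aligned}
&\dot u-\tfrac12\mu_4\Delta u+\na\pi
 =-\ka\dv(\na d\odot\na d)+\dv\sigma(\na u,d,\dot d),\qquad \dv u=0,\\
&\ddot d=\ka\Delta d+\Gamma d+\la_1(\dot d+Bd)+\la_2Ad,\qquad |d|=1,\\
&(u,d,\dot d)|_{t=0}=(u_0,d_0,\tilde d_0).
\end{aligned}\right.
\end{equation}

\subsection{Historical remarks}

The theory of low Mach number limits for classical solutions began with
Klainerman and Majda \cite{KM81,KM82}. Later developments include general data in
the whole space \cite{Ukai}, weak solutions \cite{LM}, non-isentropic flows
\cite{MS} and critical spaces \cite{Dan}. For liquid crystals without inertia,
the limit was justified by Wang and Yu \cite{WY} for weak solutions, by Ding,
Huang, Wen and Zi \cite{DHWZ} for strong solutions, and by Bie, Cui, Wang and
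Yao \cite{BCWY} in critical spaces.

With inertia, Jiang and Luo \cite{JL} constructed global small solutions of
\eqref{isys}, and Jiang, Luo and Tang \cite{JLT} did so for \eqref{sys}. A
simplified compressible model without damping is treated in \cite{HJLZ}, and the
inertial $Q$-tensor model in \cite{DZ}.

The passage from \eqref{csys} to \eqref{isys} is due to Guo, Jiang, Li, Luo and
Tang \cite{GJLLT}, and we know of no other proof. They estimate the
differentiated equations term by term, taking many of the bounds from
\cite{JLT}. They then run a local iteration scheme, also based on \cite{JLT},
estimate the time-differentiated system, and obtain the rate from a separate
modulated energy computation. Our purpose is to derive the same theorems from one
linear inequality. We use no result of \cite{GJLLT,JL,JLT} and no local existence
theorem for partial differential equations.

\subsection{Notations and main results}

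We fix an integer $s>\frac n2+1$, so that $s\ge3$. The norm and inner product of
$L^2(\R^n)$ are $\|\cdot\|$ and $\lt\cdot,\cdot\rt$. We put
\[
\lt f,g\rt_k=\sum_{|m|\le k}\lt\p^mf,\p^mg\rt,\qquad \|f\|_k^2=\lt f,f\rt_k,\qquad
\|f\|_{H^k_w}^2=\sum_{|m|\le k}\lt w\,\p^mf,\p^mf\rt .
\]
Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\approx$ depend
only on $n$, $s$ and the coefficients. A solution of \eqref{isys} is called
\emph{regular} if $u,\dot d,\na d\in L^\infty(\R^+;H^s)$ and
$\na\pi\in L^\infty(0,T;L^2)$ for every $T$.

The following are Theorems 1.1--1.3 of \cite{GJLLT}, with the small improvements
listed in Remark \ref{Rem}.

\begin{thm}\label{Thm-global}
There is $\delta>0$, independent of $\eps\in(0,1]$, with the following property.
Suppose that $|d_0^\eps|=1$, $\tilde d_0^\eps\cdot d_0^\eps=0$,
$\|\phi_0^\eps\|_{L^\infty}\le\frac12$ and, with $\rho_0^\eps=1+\eps\phi_0^\eps$,
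\begin{equation}\label{IC1}
\|\phi_0^\eps\|^2_{H^s_{p'(\rho_0^\eps)}}+\|u_0^\eps\|^2_{H^s_{\rho_0^\eps}}
+\|\tilde d_0^\eps\|^2_{H^s_{\rho_0^\eps}}+\ka\|\na d_0^\eps\|_s^2\le\delta .
\end{equation}
\begin{enumerate}
\item Problem \eqref{csys} has a unique global solution for which the left side
of \eqref{B1} is finite. It satisfies $\frac12\le\rho^\eps\le\frac32$ on
$\R^+\times\R^n$, and
\begin{gather}
\sup_{t\ge0}\Big(\|\phi^\eps\|^2_{H^s_{p'(\rho^\eps)}}
+\|(u^\eps,\dot d^\eps)\|^2_{H^s_{\rho^\eps}}+\ka\|\na d^\eps\|_s^2\Big)
+\tfrac{\mu_4}2\int_0^\infty\|\na u^\eps\|_s^2\,\mathrm dt\lesssim\delta,
\label{B1}\\
\sup_{t\ge0}\big(\|\p_t\dot d^\eps\|_{s-1}^2+\|\p_td^\eps\|_s^2\big)\lesssim\delta .
\label{B2}
\end{gather}
\item If in addition
\begin{equation}\label{IC2}
\|\na\phi_0^\eps\|_{s-2}\le C_\phi\eps,\qquad \|\dv u_0^\eps\|_{s-2}\le C_u\eps,
\end{equation}
then, for $t\ge0$,
\begin{multline}\label{B3}
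\|\p_t\phi^\eps\|_{H^{s-2}_{p'(\rho^\eps)}}+\|\p_tu^\eps\|_{H^{s-2}_{\rho^\eps}}
+\tfrac1\eps\|\dv u^\eps\|_{s-2}+\tfrac1\eps\|p'(\rho^\eps)\na\phi^\eps\|_{s-2}\\
\le C(1+C_\phi+C_u)e^{Ct}.
\end{multline}
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm-limit}
Let the data satisfy all hypotheses of Theorem \ref{Thm-global}, with
$C_\phi,C_u$ independent of $\eps$. Let $u_0,\tilde d_0,\na d_0\in H^s$ satisfy
$|d_0|=1$, $d_0\cdot\tilde d_0=0$, $\dv u_0=0$ and
\[
\|d_0^\eps-d_0\|+\|(u_0^\eps,\tilde d_0^\eps,\na d_0^\eps)
-(u_0,\tilde d_0,\na d_0)\|_s\to0\qquad(\eps\to0).
\]
Then \eqref{isys} has a unique regular solution, $\pi$ being determined up to a
function of time. One can take $\pi\in L^\infty(\R^+;H^{s-1})$, and
\begin{equation}\label{B4}
\sup_{t\ge0}\|(u,\dot d,\na d)\|_s^2
+\tfrac{\mu_4}2\int_0^\infty\|\na u\|_s^2\,\mathrm dt\lesssim\delta .
\end{equation}
As $\eps\to0$:
\begin{enumerate}
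\item $\rho^\eps-1\to0$ in $L^\infty(\R^+;H^s)$;
\item $(u^\eps,\dot d^\eps,\na d^\eps)\to(u,\dot d,\na d)$ weakly-$\star$ in
$L^\infty(\R^+;H^s)$, weakly in $H^s$ at each time, and strongly in
$C(\R^+;H^{s-1}_{\rm loc})$;
\item $\eps^{-2}\na p(\rho^\eps)-\frac\ka2\na|\na d^\eps|^2\to\na\pi$
weakly-$\star$ in $L^\infty(0,T;H^{s-2})$ for every $T$.
\end{enumerate}
\end{thm}

Here $C(\R^+;H^{s-1}_{\rm loc})$ has its usual topology, that of convergence in
$C([0,T];H^{s-1}(\Omega))$ for all $T$ and all balls $\Omega$. To state the rate,
set
\begin{gather*}
\Pi^\eps=\tfrac1{\eps^2}\tfrac{\tilde a}{\gamma-1}
\big[(\rho^\eps)^\gamma-\gamma(\rho^\eps-1)-1\big],\\
\cM^\eps(t)=\|\sqrt{\rho^\eps}u^\eps-u\|^2+\|\sqrt{\rho^\eps}\dot d^\eps-\dot d\|^2
+\ka\|\na d^\eps-\na d\|^2+\|d^\eps-d\|^2+\int_{\R^n}\Pi^\eps\,\mathrm dx .
\end{gather*}

\begin{thm}\label{Thm-rate}
Under the hypotheses of Theorem \ref{Thm-limit}, suppose that
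$\cM^\eps(0)\lesssim\eps^{\alpha_0}$ for some $\alpha_0>0$. Then, for every $T>0$,
\[
\sup_{0\le t\le T}\cM^\eps(t)\le Ce^{CT}\eps^{\beta_0},\qquad
\beta_0=\min\{2,\alpha_0,1+\tfrac{\alpha_0}2\}=\min\{2,\alpha_0\}.
\]
\end{thm}

\begin{rem}\label{Rem}
Compared with \cite{GJLLT}, the bounds on the density are uniform in time, no
subsequence is extracted, and the estimate behind the rate (Proposition
\ref{Prop-rate}) does not need \eqref{IC2}. The hypothesis on $\cM^\eps(0)$ is
the one used in the proof in \cite{GJLLT}; the statement there has $d$ for $d_0$
and $\gamma\rho_0^\eps$ for $\gamma(\rho_0^\eps-1)$. We do not assume that
$d_0^\eps$ has a limit at spatial infinity. If it has one, then $d^\eps(t)$ has
the same limit, because $d^\eps(t)-d_0^\eps\in H^s$.
\end{rem}

\subsection{Sketch of proofs}

The argument has three ingredients.

\begin{enumerate}
\item \emph{One positive matrix.} The viscous stress, the Leslie stress, the
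rotational friction and the linear part of $\Gamma$ are written as a matrix
$M(d)$ acting on $(\na u,\dot d)$. We arrange that $M(d)$ is bounded and positive
definite for all $d\in\R^n$ and on all vectors, tangent to the sphere or not. The
algebra of the Leslie coefficients is then needed once, before any
differentiation. The constraint $|d|=1$ plays no role in the estimates, so the
system can be truncated in frequency and solved globally as an ordinary
differential equation.

\item \emph{One linear inequality.} With the pressure as an unknown, the system
reads $\cL U=K^*N+R$. The operator $\cL$ is symmetric, its singular part is
skew-adjoint, and $N,R$ are at least quadratic. We apply the energy inequality
for $\cL$ to $U$ in $H^s$, to $\p_tU$ in $H^{s-2}$, and to a difference in $L^2$.
In the first case a cross term supplies the missing dissipation. The elastic
stress is an error term, and no cancellation is needed for it.

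\item \emph{The limit as an approximate solution.} If $P$ is its total pressure,
then $(\eps P,u,\dot d,\na d)$ solves the symmetric system up to $O(\eps)$. The
stability estimate that proves uniqueness therefore also proves the rate.
\end{enumerate}

Several of these ideas are borrowed. For $|d|=1$ and tangent $\dot d$, the
quadratic form of $M(d)$ is the dissipation in the energy law of \cite{JL,JLT}.
These papers also recover the constraint from its initial values, as we do. Wang,
Zhang and Zhang \cite{WZZ} modified the incompressible system without inertia so
that it stays dissipative off the sphere, and combined this with Friedrichs
truncation; see \cite{WXY} for a numerical counterpart, and \cite{DZ} for
truncation in an inertial model. The symmetric form, the estimate of $\p_tU$ and
the corrector $\eps P$ are classical \cite{KM81,KM82,MS}. Cross terms go back to
Matsumura and Nishida \cite{MN} and Kawashima \cite{Kaw}, and appear in
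\cite{JLT,GJLLT}. Our contribution is the coercive formulation of the inertial
system, and the resulting reduction of all three theorems to one inequality.

\subsection{Organization of the paper}

Section \ref{S2} contains the reformulation, the estimates and the proof of
Theorem \ref{Thm-global}. In Section \ref{S3} we pass to the limit along
subsequences. Section \ref{S4} proves the rate and the uniqueness of the limit.

\section{Global uniform bounds: Proof of Theorem \ref{Thm-global}}\label{S2}

In this section we drop the superscript $\eps$.

\subsection{Preliminaries}

We record the standard calculus and compactness facts that we need.

\begin{lem}\label{Lem-calc}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $\|fg\|_k\lesssim\|f\|_{s-1}\|g\|_k$ for $0\le k\le s-1$.
\item[(ii)] $\|[\p^m,a]g\|\lesssim\|\na a\|_{s-1}\|g\|_{k-1}$ for
$1\le|m|\le k\le s$. Consequently
$\|ag\|_k\lesssim(\|a\|_{L^\infty}+\|\na a\|_{s-1})\|g\|_k$ for $0\le k\le s$.
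\item[(iii)] If $\psi$ is smooth, with all derivatives bounded on the range of
$z$, and $\|\na z\|_{s-1}\le\Lambda$, then
$\|\na\psi(z)\|_{s-1}\le C_{\psi,\Lambda}\|\na z\|_{s-1}$.
\item[(iv)] $\|f\otimes f\|_s\lesssim\|f\|_s\|\na f\|_{s-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H^2\subset L^\infty$ and $H^1\subset L^4$, multiplication maps
$H^i\times H^l$ to $L^2$ for integers $i,l\ge0$ with $i+l\ge2$. In every term of
the Leibniz expansions in (i) and (ii) we have $i+l\ge s-1\ge2$. In (iii), a
derivative of order between $1$ and $s$ is a sum of bounded functions times
products of $r\ge1$ factors $\p^{\alpha_i}\na z$, with $\sum|\alpha_i|\le s-r$.
Put a factor of highest order in $L^2$. The others have
$|\alpha_i|\le\lfloor\frac{s-2}2\rfloor\le s-3$ and lie in $H^2$. For (iv), apply
(i) to $\na(f\otimes f)$, and use the Gagliardo--Nirenberg inequality
$\|f\|_{L^4}^2\lesssim\|f\|^{2-n/2}\|\na f\|^{n/2}\lesssim\|f\|_1\|\na f\|$.
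\end{proof}

\begin{lem}\label{Lem-comp}
Suppose that, for every $T$ and every ball $\Omega$, a sequence $Z_j$ is bounded
in $L^\infty(0,T;H^s(\Omega))$ and $\p_tZ_j$ is bounded in
$L^\infty(0,T;L^2(\Omega))$. Then a subsequence converges in
$C(\R^+;H^{s-1}_{\rm loc})$, and in particular locally uniformly.
\end{lem}

\begin{proof}
By interpolation the $Z_j$ are equicontinuous with values in $H^{s-1}(\Omega)$.
Use the theorems of Rellich and Arzel\`a--Ascoli and a diagonal argument.
\end{proof}

\subsection{Symmetric form of the system \eqref{csys}}

Let $|d|=1$, and write $y^\perp=y-(y\cdot d)d$. Given a matrix $G$, with symmetric
and skew-symmetric parts $A$ and $B$, and any $v\in\R^n$, define
$M(d)(G,v)=(S,-g)$ by
\begin{equation}\label{defM}
S=\tfrac12\mu_4G+(\tfrac12\mu_4+\xi)(\tr G)I+\sigma(G,d,v^\perp),\qquad
g=\la_1(v+Bd)+\la_2(Ad)^\perp .
\end{equation}
Fix $\omega\in C_c^\infty(\R^n\setminus\{0\};[0,1])$ equal to $1$ on the unit
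sphere. Extend the linear map $M(d)$ to all $d\in\R^n$ by
\[
M(d)=\omega(d)M(d/|d|)+(1-\omega(d))|\la_1|\,\mathrm{Id}.
\]
Then $M$ is smooth, and it is bounded together with all its derivatives. We keep
the notation $(S,-g)$ for the two components of $M(d)(G,v)$.

\begin{lem}\label{Lem-M}
There is $c_0>0$ such that, for all $d,v\in\R^n$ and $G\in\R^{n\times n}$,
\[
M(d)(G,v)\cdot(G,v)\ge c_0(|G|^2+|v|^2),\qquad g\cdot d=\la_1\,v\cdot d .
\]
\end{lem}

\begin{proof}
Both properties hold for $|\la_1|\,\mathrm{Id}$ and are preserved by convex
combinations, so we may assume $|d|=1$. The second one follows from
$Bd\cdot d=0$. For the first, put $w=v^\perp+Bd$. We have
$(d\otimes y):G=y\cdot(Ad-Bd)$ and $(y\otimes d):G=y\cdot(Ad+Bd)$. With
\eqref{Parodi} this gives
\begin{align*}
\sigma(G,d,v^\perp):G&=\mu_1(d\cdot Ad)^2+(\mu_5+\mu_6)|Ad|^2-\la_2w\cdot Ad
-(\la_1w+\la_2Ad)\cdot Bd,\\
g\cdot v&=(\la_1w+\la_2Ad)\cdot(w-Bd)+\la_1(v\cdot d)^2 .
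\end{align*}
Subtracting and completing the square,
\begin{align*}
S:G-g\cdot v={}&\tfrac12\mu_4|G|^2+|\la_1|\,\big|w+\tfrac{\la_2}{\la_1}Ad\big|^2
+|\la_1|(v\cdot d)^2\\
&+(\tfrac12\mu_4+\xi)(\tr G)^2+\mu_1(d\cdot Ad)^2
+\big(\mu_5+\mu_6+\tfrac{\la_2^2}{\la_1}\big)|Ad|^2 .
\end{align*}
By \eqref{Coef}, the second line is nonnegative and the first controls
$|G|^2+|v|^2$.
\end{proof}

We take as unknowns $d$ and the four blocks of
\[
U=(q,u,v,F),\qquad q=\tfrac1\eps\big(p(\rho)-p(1)\big),\qquad v=\dot d,\qquad
F=(F_i)_i=(\p_id)_i .
\]
Thus $\rho=(1+\eps q/\tilde a)^{1/\gamma}$ is a smooth function of $\eps q$. Define
\begin{gather*}
W=\operatorname{diag}\big(\tfrac1{\gamma p(\rho)},\rho,\rho,\ka\big),\qquad
LU=\big(\tfrac1\eps\dv u,\ \tfrac1\eps\na q,\ -\ka\dv F,\ -\ka\na v\big),\\
KU=(\na u,v),\qquad K^*(S,y)=(0,-\dv S,y,0),\\
N(\rho,U,d)=\Big(\ka F\odot F-\tfrac\ka2|F|^2I,\ (\ka|F|^2-\rho|v|^2)\,\omega(d)d\Big),\\
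R(U)=\big(0,0,0,-\ka(\p_iu_l\,F_l)_i\big).
\end{gather*}
The operator $L$ has constant coefficients and is skew-adjoint, and $K^*$ is the
adjoint of $K$. Consider the system
\begin{equation}\label{sym}
\cL U=K^*N+R,\qquad \p_td=v-u\cdot\na d,\qquad F=\na d,
\end{equation}
where
\[
\cL Z=W(\p_t+u\cdot\na)Z+LZ+K^*M(d)KZ .
\]
The first block of \eqref{sym} is equivalent to the continuity equation, and the
fourth is $\ka$ times the gradient of the equation for $d$. If $|d|=1$, then
$v\cdot d=0$, and \eqref{defM} with $G=\na u$ gives
\[
\dv S=\dv(\Sigma_1+\Sigma_3),\qquad
(\ka|F|^2-\rho|v|^2)d+g=\Gamma d+\la_1(v+Bd)+\la_2Ad .
\]
Hence \emph{for sphere-valued $d$, the systems \eqref{sym} and \eqref{csys} are
equivalent}.

Put $\Theta=\p_tW+\p_i(Wu_i)$. Integration by parts and Lemma \ref{Lem-M} give our
basic inequality
\begin{equation}\label{basic}
\ddt\lt WZ,Z\rt+2c_0\|KZ\|^2\le2\lt\cL Z,Z\rt+\lt\Theta Z,Z\rt .
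\end{equation}
It is valid for $Z\in L^\infty(0,T;H^2)$ with $\p_tZ\in L^\infty(0,T;L^2)$,
provided that $W$, $u$, $\p_tW$ and $\na(W,u,d)$ are bounded.

\subsection{A priori estimates for the truncated system}

For $j\ge1$, let $J=J_j$ be the orthogonal projection of $L^2$ onto the space
$X_j$ of functions whose Fourier transform is supported in the ball of radius $j$.
Let $U_0$ be the initial value of $U$, and put
$d_{0,j}=d_0-\Delta^{-1}(1-J)\Delta d_0$. Then $\na d_{0,j}=J\na d_0$ and
$\|d_{0,j}-d_0\|_{s+1}\to0$. We seek $q,u,v,d-d_{0,j}$ with values in $X_j$ such
that
\begin{equation}\label{trunc}
\begin{gathered}
J\cL U=J(K^*N+R),\qquad \p_td=J(v-u\cdot\na d),\qquad F=\na d,\\
(U,d)|_{t=0}=(JU_0,d_{0,j}).
\end{gathered}
\end{equation}
Again the fourth block follows from the equation for $d$. Set
\[
E=\|U\|_s,\qquad D=\|\na U\|_{s-1}+\|KU\|_s .
\]
We work in the region $E<\eta$. The constant $\eta\in(0,1]$ will be decreased
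finitely many times, independently of $j$ and $\eps$. The other constants in the
estimates do not depend on $j$, $\eps$ or $\eta$.

For small $\eta$ we have $\frac12\le\rho\le\frac32$. Let $W_0$ be the value of $W$
at $\rho=1$. By Lemma \ref{Lem-calc}, multiplication by $W$, $M(d)$ or any of the
other functions of $(\eps q,d)$ that occur is bounded on $H^k$ for $k\le s$, and
\begin{gather}
\|W-W_0\|_s\lesssim\eps E,\qquad \|Wu\|_s+\|\na M(d)\|_{s-1}\lesssim E,
\label{coefs}\\
\|N\|_s+\|R\|_{s-1}\lesssim E\|\na U\|_{s-1},\qquad \|R\|_s\lesssim ED .
\label{NR}
\end{gather}
By \eqref{coefs} and a Neumann series, $JW$ is invertible on $X_j$, and
\begin{equation}\label{divide}
\|Z\|_k\lesssim\|J(WZ)\|_k\qquad(Z\in X_j,\ 0\le k\le s).
\end{equation}
Since $W$ is diagonal, this holds block by block. Now $X_j$ embeds in every $H^k$.
So \eqref{trunc} is an ordinary differential equation for $(q,u,v,d-d_{0,j})$,
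whose vector field is smooth and, for fixed $j$ and $\eps$, bounded on the open
set $\{E<\eta\}$. If $\|U_0\|_s<\eta$, it has a maximal solution in this set,
smooth in $t$ and $x$. The rest of this subsection concerns that solution.

Apply \eqref{divide} to the first and third blocks of \eqref{trunc}. Together with
the equation for $d$ and the definition of $\Theta$, this yields
\begin{equation}\label{slow}
\|\eps\p_tq\|_{s-1}+\|\Theta\|_{s-1}\lesssim\|\na U\|_{s-1},\qquad
\|\p_tv\|_{s-1}+\|\p_td\|_s\lesssim E .
\end{equation}

Next comes the $H^k$ version of \eqref{basic}. Write
$\cE_k(V)=\sum_{|m|\le k}\lt W\p^mV,\p^mV\rt\approx\|V\|_k^2$.

\begin{lem}\label{Lem-lin}
Let $1\le k\le s$, and let $V$ be a $C^1$ function of time with values in $X_j$
such that $J\cL V=J(K^*f+h)$. Then
\begin{equation}\label{lin1}
\eps\|\p_tV\|_{k-1}\lesssim\|\na V\|_{k-1}+\|KV\|_k+\|f\|_k+\|h\|_{k-1}
\end{equation}
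and
\begin{multline}\label{lin2}
\ddt\cE_k(V)+c_0\|KV\|_k^2\le\lt\Theta V,V\rt+2\lt h,V\rt_k+C\|f\|_k^2\\
+CE\big(\|\na V\|_{k-1}^2+\|h\|_{k-1}^2\big).
\end{multline}
\end{lem}

\begin{proof}
The bound \eqref{lin1} follows from the equation and \eqref{divide}, because
$\eps\|LV\|_{k-1}\lesssim\|\na V\|_{k-1}$. For \eqref{lin2}, use \eqref{basic}
with $Z=\p^mV$, $|m|\le k$. Since $JZ=Z$,
\[
\lt\cL Z,Z\rt=\lt\p^mf,KZ\rt+\lt\p^mh,Z\rt-\lt[\p^m,\cL]V,Z\rt .
\]
The singular operator $L$ commutes with $\p^m$, so
\[
[\p^m,\cL]V=[\p^m,W]\p_tV+[\p^m,Wu_i]\p_iV+K^*[\p^m,M(d)]KV .
\]
For $m\ne0$, Lemma \ref{Lem-calc}(ii), \eqref{coefs} and \eqref{slow} give
\[
|\lt[\p^m,\cL]V,Z\rt|+|\lt\Theta Z,Z\rt|
\lesssim E\big(\eps\|\p_tV\|_{k-1}+\|\na V\|_{k-1}\big)\|\na V\|_{k-1}
+E\|KV\|_k^2 .
\]
Insert \eqref{lin1}, sum over $m$, and use
$2\lt f,KV\rt_k\le\frac{c_0}2\|KV\|_k^2+C\|f\|_k^2$. For small $\eta$, the term
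$CE\|KV\|_k^2$ is at most $\frac{c_0}2\|KV\|_k^2$.
\end{proof}

\begin{prop}\label{Prop-global}
If $\eta$ is small enough, then
\begin{equation}\label{global}
E(t)^2+\int_0^tD^2\,\mathrm d\tau\le C_*\|U_0\|_s^2,
\end{equation}
where $C_*\ge1$ is independent of $j$, $\eps$ and $t$.
\end{prop}

\begin{proof}
\emph{Step 1. Energy.} Apply Lemma \ref{Lem-lin} with $V=U$, $k=s$, $f=N$, $h=R$.
By \eqref{NR}, \eqref{slow} and Lemma \ref{Lem-calc}(iv),
\[
|\lt\Theta U,U\rt|+|\lt R,U\rt_s|\lesssim(\|\Theta\|+\|\na u\|)\,\|U\otimes U\|
+\|R\|_s\|\na U\|_{s-1}\lesssim ED^2 .
\]
Therefore
\begin{equation}\label{step1}
\eps\|\p_tU\|_{s-1}\lesssim D,\qquad \ddt\cE_s(U)+c_0\|KU\|_s^2\le CED^2 .
\end{equation}

\emph{Step 2. Dissipation of $q$ and $F$.} Let $\cR=W_0\p_tU+LU$. By \eqref{trunc},
\[
\cR=J\big[(W_0-W)\p_tU-Wu\cdot\na U-K^*M(d)KU+K^*N+R\big].
\]
So \eqref{coefs}, \eqref{NR} and \eqref{step1} give
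$\|\cR\|_{s-1}\lesssim\|KU\|_s+ED$. Written block by block, the definition of
$\cR$ says
\begin{alignat*}{2}
\eps\p_tq&=\gamma\tilde a(-\dv u+\eps\cR_1),\qquad& \eps\p_tu&=-\na q+\eps\cR_2,\\
\p_tv&=\ka\dv F+\cR_3,& \p_tF&=\na v+\ka^{-1}\cR_4 .
\end{alignat*}
Hence $\Phi=\eps\lt u,\na q\rt_{s-1}-\lt v,\dv F\rt_{s-1}$ satisfies
\[
\ddt\Phi+\|\na q\|_{s-1}^2+\ka\|\dv F\|_{s-1}^2
\le\gamma\tilde a\|\dv u\|_{s-1}^2+\|\na v\|_{s-1}^2+C\|\cR\|_{s-1}D .
\]
As $F$ is a gradient, $\|\dv F\|_{s-1}=\|\na F\|_{s-1}$. Thus
$D^2\approx\|\na q\|_{s-1}^2+\|\dv F\|_{s-1}^2+\|KU\|_s^2$, and Young's inequality
gives constants $c_1,C_1>0$ with
\begin{equation}\label{step2}
\ddt\Phi+c_1D^2\le C_1\|KU\|_s^2+CED^2 .
\end{equation}

\emph{Step 3. Conclusion.} Since $|\Phi|\lesssim E^2$, we can fix $\theta>0$ so
that $\theta C_1\le c_0$ and $\cE_s(U)+\theta\Phi\approx E^2$. By \eqref{step1}
and \eqref{step2},
\[
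\ddt\big(\cE_s(U)+\theta\Phi\big)+(\theta c_1-C\eta)D^2\le0 .
\]
Take $C\eta\le\frac12\theta c_1$ and integrate.
\end{proof}

\begin{prop}\label{Prop-dt}
If $\eta$ is small enough, then
\begin{equation}\label{dt}
\|\p_tU(t)\|_{s-2}+\|LU(t)\|_{s-2}\le Ce^{Ct}\big(1+\|LU_0\|_{s-2}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $k=s-2\ge1$ and $V=\p_tU$. The terms of \eqref{trunc} other than $JW\p_tU$
and $LU$ are bounded in $H^k$. By \eqref{divide},
\begin{equation}\label{equiv}
1+\|V\|_k\approx1+\|LU\|_k .
\end{equation}
Differentiating \eqref{trunc} in time gives $J\cL V=J(K^*f+h)$, where
\[
f=\p_tN-(\p_tM(d))KU,\qquad h=\p_tR-(\p_tW)V-\p_t(Wu_i)\p_iU .
\]
The quantities $W$, $M(d)$ and $N$ depend only on $(\eps q,d,v,F)$. By
\eqref{slow}, their time derivatives are bounded in $H^{s-1}$. Lemma
\ref{Lem-calc}(i) now gives
\[
\|f\|_k\lesssim1,\qquad \|h\|_k\lesssim1+\|V\|_k+E\|KV\|_k .
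\]
For small $\eta$, the terms containing $KV$ are absorbed by the left side of
\eqref{lin2}, which becomes $\ddt\cE_k(V)\lesssim1+\cE_k(V)$. Conclude with
Gr\"onwall's lemma, \eqref{equiv} and $\|LJU_0\|_k\le\|LU_0\|_k$.
\end{proof}

\subsection{Global existence and the bounds \eqref{B1}, \eqref{B2} and \eqref{B3}}
\label{S-exist}

We now fix $\eta$. Each of $q/\phi$ and $\phi/q$ is a smooth function of $\rho$,
so Lemma \ref{Lem-calc} shows that $\|q\|_s\approx\|\phi\|_s$ for small data and
solutions. The weights in \eqref{IC1} are comparable to $1$, and so
$\|U_0\|_s^2\lesssim\delta$. Choose $\delta$ so that $C_*\|U_0\|_s^2\le\eta^2/4$.
By \eqref{global}, the solution $(U_j,d_j)$ of \eqref{trunc} stays in
$\{E\le\eta/2\}$. It is therefore global.

\emph{Removing the truncation.} Keep $\eps$ fixed. By \eqref{slow}, \eqref{global}
and \eqref{dt}, Lemma \ref{Lem-comp} applies to $(U_j,d_j)$. Let $(U,d)$ be the
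limit of a subsequence. It takes the prescribed initial values, and it inherits
\eqref{slow}, \eqref{global} and \eqref{dt} by weak lower semicontinuity; in
\eqref{slow} we keep only the bound $C\sqrt\delta$ for the right sides. Every term
of \eqref{sym} is a continuous function of $(U,d)$, possibly multiplied by a first
derivative of $U$, or the divergence of such an expression. The function converges
locally uniformly and the derivative converges weakly. So each term converges in
distributions. The terms are also bounded in $L^\infty(0,T;L^2)$, and
$J_j\psi\to\psi$ in $L^2((0,T)\times\R^n)$ for every test function $\psi$. Hence
$(U,d)$ solves \eqref{sym}.

\emph{Recovering the constraint.} Let $z=\frac12(|d|^2-1)$, so that
$\dot z=d\cdot v$ and $z=\dot z=0$ at $t=0$. On $[0,T]$ the director is bounded and
$\p_td\in L^\infty H^s$. Hence $z,\dot z\in L^\infty(0,T;H^2)$ and
$\p_t\dot z\in L^\infty(0,T;L^2)$. Multiply the third block of \eqref{sym} by $d$,
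and use $d\cdot\Delta d=\Delta z-|F|^2$ and $g\cdot d=\la_1\dot z$. We find
\[
\rho\ddot z-\ka\Delta z-\la_1\dot z=(\ka|F|^2-\rho|v|^2)\big(\omega(d)|d|^2-1\big).
\]
The last factor is bounded, smooth in $d$ and zero on the sphere, so the right side
is $O(|z|)$. Multiply by $\dot z$ and integrate, using the continuity equation and
the boundedness of $u$ and $\na u$. The quantity
$e=\int(\rho\dot z^2+\ka|\na z|^2+z^2)\,\mathrm dx$ then satisfies $e'\le Ce$ and
$e(0)=0$. Thus $|d|=1$, and we have a global solution of \eqref{csys}.

\emph{The bounds.} We have $\frac12\le\rho\le\frac32$, and \eqref{B1}, \eqref{B2}
follow from \eqref{global}, \eqref{slow}. Finally, $\na q=p'(\rho)\na\phi$ and
$\p_tq=p'(\rho)\p_t\phi$. So \eqref{IC2} gives
$\|LU_0\|_{s-2}\lesssim1+C_\phi+C_u$, and \eqref{dt} implies \eqref{B3}.

\subsection{Stability and uniqueness}

Let $(U,d)$ be the solution just constructed, and let $\rho$, $W$, $\cL$ be its
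density, weight and operator. We compare it on $[0,T]$ with a pair $(U',d')$, where
$U'=(q',u',v',F')\in L^\infty H^2$, $\p_tU'\in L^\infty L^2$ and
\[
F'=\na d',\qquad v'=\p_td'+u'\cdot\na d',\qquad
\|(u',v',F')\|_{L^\infty H^s}\le\Lambda,\qquad (d-d')|_{t=0}\in L^2 .
\]
Define its residual by
\begin{equation}\label{resid}
r=W(\p_t+u\cdot\na)U'+LU'+K^*M(d')KU'-K^*N(\rho,U',d')-R(U').
\end{equation}

\begin{lem}\label{Lem-stab}
Let $V=U-U'$ and $\cY=\lt WV,V\rt+\|d-d'\|^2$. Then
\[
\ddt\cY\le C_\Lambda\big(\cY+\|r\|\,\cY^{1/2}\big),
\]
with $C_\Lambda$ independent of $\eps$ and $T$.
\end{lem}

\begin{proof}
We have $\cL V=K^*f+h-r$, where
\[
f=N(\rho,U,d)-N(\rho,U',d')-(M(d)-M(d'))KU',\qquad h=R(U)-R(U').
\]
The functions $u,v,F,\na u$ and their primed versions are bounded. Hence, pointwise,
\[
|f|\le C_\Lambda(|V|+|d-d'|),\qquad |h|\le C_\Lambda(|V|+|KV|),\qquad
|\p_t(d-d')|\le C_\Lambda|V| .
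\]
Apply \eqref{basic} to $V$. We have $\|\Theta\|_{L^\infty}\lesssim1$, and Young's
inequality absorbs the terms containing $KV$. The last pointwise bound shows that
$d-d'\in L^2$ and controls $\ddt\|d-d'\|^2$.
\end{proof}

Now let $(U',d')$ come from any solution of \eqref{csys} with the same data, for
which the left side of \eqref{B1} is finite. Since $\na u'\in L^1(0,T;L^\infty)$,
the continuity equation keeps $\rho'$ between two positive constants on $[0,T]$.
So $U'\in L^\infty H^s$. By the equations, $\p_tU'$ belongs to
$L^\infty H^{s-2}\cap L^2H^{s-1}$, and hence to $L^1L^\infty$. Subtracting the
system for $U'$ from \eqref{resid},
\[
r=(W-W')\p_tU'+(Wu-W'u')\cdot\na U'+\big(0,0,(\rho-\rho')|v'|^2d',0\big).
\]
Thus $\|r\|\le C'(1+\|\p_tU'\|_{L^\infty})\|V\|$, with $C'$ depending on the second
solution. Lemma \ref{Lem-stab} and Gr\"onwall's lemma give $\cY=0$. This completes
the proof of Theorem \ref{Thm-global}. \qed

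\section{Limit to the incompressible system: Proof of Theorem \ref{Thm-limit}}
\label{S3}

We restore the superscript $\eps$. In this section we work with subsequences. The
uniqueness of the limit, which removes them, is proved at the end of Section
\ref{S4}.

\subsection{Limits from the uniform bounds}

Since $\rho^\eps-1=\eps\phi^\eps$, assertion (1) follows from \eqref{B1}. By
\eqref{B1}, \eqref{B2} and \eqref{B3}, Lemma \ref{Lem-comp} applies to
$(u^\eps,\dot d^\eps,\na d^\eps,d^\eps)$. Every sequence $\eps\to0$ therefore has a
subsequence along which these functions converge in $C(\R^+;H^{s-1}_{\rm loc})$ to
some $(u,v,\na d,d)$. The limit satisfies $|d|=1$ and $v=\p_td+u\cdot\na d$, and its
initial values are those in \eqref{isys}. The bound \eqref{B1} gives the weak
convergences in (2), as well as \eqref{B4}.

By \eqref{B3} we have $\dv u=0$. We may also assume that
$\eps^{-2}\na p(\rho^\eps)=\eps^{-1}\na q^\eps$ converges weakly-$\star$ in
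$L^\infty(0,T;H^{s-2})$ for every $T$. Its limit is curl-free, so we can write it as
$\na\pi+\frac\ka2\na|\na d|^2$. This proves (3).

\subsection{The limit equations and the pressure}

As $\rho^\eps\to1$ uniformly, all remaining terms of the momentum and director
equations converge in distributions, exactly as in Section \ref{S-exist}. When
$\dv u=0$, we have
\[
\dv(\Sigma_1+\Sigma_2)=\tfrac12\mu_4\Delta u+\tfrac\ka2\na|\na d|^2
-\ka\dv(\na d\odot\na d).
\]
So $(u,\pi,d)$ is a regular solution of \eqref{isys}. The next lemma allows us to
take $\pi=P-\frac\ka2|\na d|^2\in L^\infty(\R^+;H^{s-1})$.

\begin{lem}\label{Lem-P}
Let $(u,\pi,d)$ be a regular solution of \eqref{isys} with
$\|(u,\dot d,\na d)\|_s\le\Lambda$ for $t\ge0$. Then
$\na\pi+\frac\ka2\na|\na d|^2=\na P$ for a function $P$ such that, for almost every
$t\ge0$,
\[
\|P\|_{s-1}+\|\p_tP\|+\|\p_tu\|_{s-2}+\|\p_t\dot d\|_{s-1}+\|\p_td\|_s\le C_\Lambda .
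\]
\end{lem}

\begin{proof}
The last two bounds come directly from the director equation and from
$\p_td=\dot d-u\cdot\na d$. The tensor $\cT=\Sigma_1+\Sigma_2+\Sigma_3-u\otimes u$
is bounded in $H^{s-1}$, and
\[
\p_tu+\na\big(\pi+\tfrac\ka2|\na d|^2\big)=\dv\cT .
\]
This is the Helmholtz decomposition of $\dv\cT$ in $L^2$. So we may take
$P=\Delta^{-1}\p_i\p_l\cT_{il}$, a bounded Fourier multiplier applied to $\cT$. The
bounds on $P$ and $\p_tu$ follow. Finally, $\cT$ is a polynomial in the bounded
functions $u,\na u,d,\dot d,\na d$. Their time derivatives are bounded in $L^2$
because $s-2\ge1$. Hence $\|\p_tP\|\lesssim\|\p_t\cT\|\le C_\Lambda$.
\end{proof}

\section{Convergence rate: Proof of Theorem \ref{Thm-rate}}\label{S4}

\begin{prop}\label{Prop-rate}
Let $(\phi^\eps,u^\eps,d^\eps)$ be a solution given by Theorem
\ref{Thm-global}\,{\rm(1)}. Let $(u,\pi,d)$ be as in Lemma \ref{Lem-P}, and suppose
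that $d_0^\eps-d_0\in L^2$. Then
\[
\cM^\eps(t)\le C_\Lambda e^{C_\Lambda t}\big(\cM^\eps(0)+\eps^2\big)\qquad(t\ge0).
\]
\end{prop}

\begin{proof}
Constants may depend on $\Lambda$ in this proof. Write $v=\dot d$ and $F=\na d$. By
Lemma \ref{Lem-P}, we may apply Lemma \ref{Lem-stab} to $(U^\eps,d^\eps)$ and
\[
U'=(\eps P,u,v,F),\qquad d'=d .
\]
The singular blocks of $LU'$ are $\eps^{-1}\dv u=0$ and $\na P$. By \eqref{isys},
the four blocks of the residual \eqref{resid} are
\begin{align*}
r_1&=\tfrac{\eps}{\gamma p(\rho^\eps)}(\p_tP+u^\eps\cdot\na P),\\
r_2&=(\rho^\eps-1)\p_tu+(\rho^\eps u^\eps-u)\cdot\na u,\\
r_3&=(\rho^\eps-1)(\p_tv+|v|^2d)+(\rho^\eps u^\eps-u)\cdot\na v,\\
r_4&=\ka(u^\eps-u)\cdot\na F .
\end{align*}
Since $\|\rho^\eps-1\|_{L^\infty}\lesssim\eps$ and $\na(u,v,F)$ is bounded, Lemma
\ref{Lem-P} gives $\|r\|\lesssim\eps+\cY^{1/2}$. Hence
$\ddt\cY\lesssim\cY+\eps^2$, and
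\[
\cY(t)+\eps^2\le e^{Ct}\big(\cY(0)+\eps^2\big).
\]
It remains to compare $\cY$ with $\cM^\eps$. For $\frac12\le\rho^\eps\le\frac32$,
Taylor's formula gives $\Pi^\eps\approx|\phi^\eps|^2\approx|q^\eps|^2$. Moreover,
$\|\eps P\|+\|(\sqrt{\rho^\eps}-1)(u^\eps,\dot d^\eps)\|\lesssim\eps$. Therefore
$\cY+\eps^2\approx\cM^\eps+\eps^2$ at all times.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm-limit}]
Letting $\eps\to0$ in \eqref{IC1}, we see that the fixed data
$(0,u_0,d_0,\tilde d_0)$ satisfy \eqref{IC1} for every $\eps$. Consider the
solutions of \eqref{csys} with these data. For any regular solution of \eqref{isys}
we then have $\cM^\eps(0)=0$, so $\cM^\eps(t)\to0$ by Proposition \ref{Prop-rate}.
All regular solutions are thus limits of one and the same family, and they coincide.
In particular the limit in Section \ref{S3} does not depend on the subsequence, and
the whole family converges.
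\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rate}]
By \eqref{B4}, Proposition \ref{Prop-rate} applies with $\Lambda\lesssim1$. For
$0\le t\le T$ it gives
$\cM^\eps(t)\le Ce^{CT}(\eps^{\alpha_0}+\eps^2)\le2Ce^{CT}\eps^{\min\{2,\alpha_0\}}$.
The two expressions for $\beta_0$ agree because $1+\frac{\alpha_0}2$ is the mean of
$2$ and $\alpha_0$.
\end{proof}

\end{document}
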